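\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{The theta-free graphs:\\ decomposition in the presence of wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theta is a subdivision of $K_{2,3}$. A wheel consists of a chordless cycle
of length at least 4 and a center with three or more neighbors on the cycle.
Radovanovi\'c, Trotignon and Vu\v skovi\'c decomposed the graphs with no
induced theta and no induced wheel by clique cutsets and 2-joins. We lift the
restriction on wheels in two steps. Call a graph basic if its claw centers
form a clique. First, if only thetas and the wheels that contain a diamond
are excluded, then the graph is basic or has a star cutset, a 2-join, or a
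cutset made of two stars, one of them centered at the center of a wheel. The
last outcome cannot be omitted. Secondly, every theta-free graph $G$ is basic
or has two claw centers $u,v$ that are separated by two balls of radius 2 of
$G\sm\{u,v\}$. We also characterize the (theta, wheel)-free graphs that have
no clique cutset, without using 2-joins. This brings the time needed to
recognize (theta, wheel)-free graphs down from $O(n^4m)$ to $O(nm)$.
\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or multiple edges.

A \emph{hole} is a chordless cycle on four or more vertices. A \emph{theta}
is a subdivision of $K_{2,3}$, and its two vertices of degree 3 are its
\emph{ends}. A \emph{long pyramid} is obtained from $K_4$ by subdividing, at
least once each, the three edges at one vertex, called the \emph{apex}. A
\emph{wheel} consists of a hole and a further vertex, the \emph{center}, that
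is adjacent to three or more vertices of the hole. It is a \emph{3-wheel} if
the center is adjacent to three consecutive vertices of the hole. The
\emph{diamond} is $K_4$ minus an edge, so the 3-wheels are the wheels with an
induced diamond. The \emph{claw} is $K_{1,3}$.

A graph \emph{contains} $H$ if it has an induced copy of $H$, and is
\emph{$H$-free} otherwise. A vertex is a \emph{claw center} if it has three
pairwise nonadjacent neighbors, and a \emph{hub} if it is the center of an
induced wheel. We call a graph \emph{basic} if its claw centers are pairwise
adjacent. Basic graphs are theta-free, because the ends of a theta are
nonadjacent claw centers.

Theta-free graphs include the claw-free graphs and the even-hole-free graphs,
and their structure is poorly understood (see the recent discussion
in~\cite{MT}). Decomposition theorems are known under further exclusions:
of all wheels~\cite{p1,p2}, of triangles~\cite{RV,MT}, of even holes and
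diamonds~\cite{KMV}, and of lists of graphs that include all
pyramids~\cite{BPV,BRV}. In this paper we extend the decomposition for
(theta, wheel)-free graphs, first to (theta, 3-wheel)-free graphs and then,
with a coarser cutset, to all theta-free graphs.

\subsection*{The main results and the outline of the paper}

Our starting point is a theorem of Radovanovi\'c, Trotignon and
Vu\v skovi\'c.

\begin{theorem}[\cite{p2}]\label{old}
Every (theta, wheel)-free graph with no clique cutset and no 2-join is a
P-graph or the line graph of a triangle-free chordless graph.
\end{theorem}

We do not need the definition of P-graphs. Both kinds of graphs in
Theorem~\ref{old} are diamond-free and basic. Conversely, deleting the claw
centers of a diamond-free basic graph leaves the line graph of a
triangle-free graph~\cite{HH}. Our first result is the following, where a hub
cutset is a union of two stars, one of them centered at a hub, that separates
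two claw centers.

\begin{theorem}\label{main}
If $G$ is (theta, 3-wheel)-free, then $G$ is a diamond-free basic graph, or
$G$ has a star cutset, a 2-join or a hub cutset.
\end{theorem}

This covers all (theta, wheel)-free graphs and all (theta, diamond)-free
graphs. A (theta, wheel)-free graph has no hub cutset, and has a star cutset
only if it has a clique cutset~\cite{p1}. For these graphs we therefore
obtain the cutsets of Theorem~\ref{old}, by an independent proof. We do not
rederive the finer conditions that define P-graphs. In their place,
Theorem~\ref{exact} gives necessary and sufficient conditions for any graph
with no clique cutset to be (theta, wheel)-free. Lemma~\ref{example} shows
that hub cutsets are needed in Theorem~\ref{main}.

In our second result no wheel is excluded.

\begin{theorem}\label{all}
If $G$ is theta-free, then $G$ is basic, or $G$ has two nonadjacent claw
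centers $u,v$ that are separated by the union of two balls of radius 2 of
$G\sm\{u,v\}$.
\end{theorem}

A theta satisfies neither outcome. So a graph is theta-free if and only if
all its induced subgraphs satisfy the conclusion of Theorem~\ref{all}. We do
not know whether the radius can be lowered to 1. Also, unlike
Theorem~\ref{old}, Theorems~\ref{main} and~\ref{all} do not come with
composition operations that generate the class.

Our last result improves the bound $O(n^4m)$ of~\cite{p2}.

\begin{theorem}\label{reco}
It can be decided in time $O(nm)$ whether a connected graph with $n$ vertices
and $m$ edges is (theta, wheel)-free.
\end{theorem}

Section~\ref{sec:def} defines the cutsets and our main tool, the weak theta.
Section~\ref{sec:two} separates vertices at distance two in theta-free
graphs. Section~\ref{sec:att} deals with attachments to holes and pyramids,
and Section~\ref{sec:weak} with weak thetas. Theorems~\ref{main}, \ref{all}
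and~\ref{reco} are proved in Sections~\ref{sec:main}, \ref{sec:all}
and~\ref{sec:reco}.

\subsection*{Terminology and notations}

We often identify an induced subgraph with its vertex set. Paths may have
chords, and $aPb$ is the subpath of $P$ from $a$ to $b$. For a set $X$ of
vertices, $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$,
and $N[X]=X\cup N(X)$. Two disjoint sets are \emph{complete} if all edges
between them are present, and \emph{anticomplete} if none is. The \emph{ball}
of radius 2 with center $x$ consists of the vertices at distance at most 2
from $x$.

Let $a,b$ be nonadjacent. Consider pairwise anticomplete connected sets that
avoid $a$ and $b$, each containing a neighbor of $a$ and a neighbor of $b$.
By taking shortest paths, two such sets \emph{give a hole} through $a$ and
$b$, and three such sets \emph{give a theta} with ends $a$ and $b$. We also
use the following without further mention: in a theta-free graph, a vertex
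outside a hole that has two nonadjacent neighbors in the hole is a hub.

\section{Cutsets and weak thetas}\label{sec:def}

A set $S$ of vertices is a \emph{cutset} if $G\sm S$ is disconnected. It
\emph{separates} $u$ from $v$ if these lie in different components of
$G\sm S$. A \emph{star} is a set $S$ with $x\in S\subseteq N[x]$ for some
$x$. A \emph{star cutset} is a cutset that is a star, and a \emph{clique
cutset} is a cutset that is a (possibly empty) clique.

Let $u,v$ be nonadjacent claw centers, let $x$ be a hub adjacent to both, and
let $y\notin\{u,v\}$. If $(N[x]\cup N[y])\sm\{u,v\}$ separates $u$ from $v$,
we call it a \emph{hub cutset}.

We use 2-joins in the sense of~\cite{p2}. A \emph{2-join} is a partition
$(X_1,X_2)$ of $V(G)$, with disjoint nonempty sets $A_i,B_i\subseteq X_i$ for
$i=1,2$, such that:
\begin{itemize}
\item $A_1$ is complete to $A_2$, $B_1$ is complete to $B_2$, and no other
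edge joins $X_1$ to $X_2$;
\item $|X_i|\ge3$ and $G[X_i]$ has a path from $A_i$ to $B_i$;
\item $G[X_i]$ is not a chordless path when $|A_i|=|B_i|=1$.
\end{itemize}

Now let $G$ be diamond-free. A \emph{line} is a maximal clique with at least
two vertices. Every edge lies in exactly one line, and a vertex outside a
line has at most one neighbor in it. A vertex is a claw center exactly when
it lies in three or more lines. The \emph{incidence graph} $I(G)$ is the
bipartite graph whose \emph{nodes} are the vertices and the lines of $G$,
each line being joined to its vertices. In $I(G)$ we reserve the word
``vertex'' for the vertices of $G$, and ``adjacent'' for adjacency in $G$.

A \emph{weak theta} is a subgraph of $I(G)$, not necessarily induced, that
consists of three internally disjoint paths between two nonadjacent vertices,
its \emph{ends}. Every theta of $G$ yields a weak theta. Unlike thetas, weak
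thetas are governed by Menger's theorem.

A graph is \emph{tame} if it is connected and (theta, diamond)-free, has no
star cutset, and has no hub adjacent to two nonadjacent claw centers.
Sections~\ref{sec:att} and~\ref{sec:weak} prove the following.

\begin{theorem}\label{tame}
A tame graph has no weak theta.
\end{theorem}

\section{Connectivity of vertices at distance two}\label{sec:two}

The proof of the next lemma looks for the obstruction to a hole through two
given vertices. This question was studied for claw-free graphs in~\cite{BS}
and for (theta, wheel)-free graphs in~\cite{p4}.

\begin{lemma}\label{two}
Let $uxv$ be a chordless path in a theta-free graph $G$. Then there is a set
$Y$ such that $(N[x]\sm\{u,v\})\cup Y$ separates $u$ from $v$, and one of the
following holds:
\begin{itemize}
\item[(a)] $Y\subseteq N[y]$ for some $y\notin\{u,v\}$;
\item[(b)] $G[Y]$ is connected and has radius at most 2, and
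$Y\subseteq N(c)$ for some vertex $c$.
\end{itemize}
If $G$ is diamond-free, then (a) holds.
\end{lemma}

\begin{proof}
In a diamond-free graph a set as in (b) is a clique, so the last statement
follows from the first. Let $F=G\sm(N[x]\sm\{u,v\})$. We look for a set $Y$
that separates $u$ from $v$ in $F$, and we take neighborhoods in $F$. A
\emph{$u$-hole} is a hole of $F$ through $u$. No $u$-hole contains $v$, since
together with $x$ it would form a theta. Let $C$ be the largest connected
subset of $F\sm u$ that contains $v$ and meets no $u$-hole, and let $S=N(C)$.

Suppose first that $C\cup S$ contains a neighbor of $u$. Choose a shortest
path $v\dots wyu$ of $F$ whose vertices from $v$ to $w$ are in $C$ (possibly
$w=v$). It is chordless. If $N[y]\sm\{u,v\}$ separates $u$ from $v$ in $F$,
then (a) holds. Otherwise, by going back from $w$ to $v$ and then on to $u$,
we find a path from $w$ to $u$ whose interior avoids $N[y]$. A shortest such
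path forms with $y$ a $u$-hole through $w$, a contradiction.

So we may assume that $C\cup S$ is disjoint from $N[u]$. Then $S$ separates
$u$ from $v$ in $F$, and each vertex of $S$ is in a $u$-hole. We may assume
that $S\neq\emptyset$, and we show that $Y=S$ satisfies (b).

\step{Claim 1.} If a $u$-hole $H$ meets $S$, then $H\cap S$ consists of two
adjacent vertices $s,t$. On any path of $C$ that starts at $v$, the first
vertex with a neighbor in $\{s,t\}$, if there is one, is adjacent to both.

\smallskip\noindent\emph{Proof of Claim 1.}
Follow $H$ from $u$ in both directions, up to the first vertices $s$ and $t$
of $S$. If they are distinct and nonadjacent, then joining them through $C$
creates a $u$-hole that meets $C$. So they are equal or adjacent, and
$H\cap S=\{s,t\}$. Let $P$ be a path of $C$ from $v$ in which only the last
vertex has a neighbor in $\{s,t\}$. If that vertex has only one such
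neighbor, say $s$, then $P\cup\{x\}$ and the two components of $H\sm\{u,s\}$
give a theta with ends $u$ and $s$. Hence it has two, and in particular
$s\ne t$. This proves Claim~1.

\medskip
Let $\Gamma$ be the graph on $S$ whose edges are the pairs $st$ from Claim~1.
It is a subgraph of $G[S]$ with no isolated vertex.

\step{Claim 2.} Any two disjoint edges $st$ and $s't'$ of $\Gamma$ are joined
by an edge of $\Gamma$.

\smallskip\noindent\emph{Proof of Claim 2.}
Suppose not, and let $H$ and $H'$ be $u$-holes through $st$ and $s't'$. Let
$A$ and $B$ be the components of $H\sm\{u,s,t\}$, where $s$ has a neighbor in
$A$ and $t$ has one in $B$. Follow $H'\sm t'$ from $s'$ up to the first
vertex $r$ with a neighbor in $A\cup B\cup\{u\}$, and call this path $R$. It
is disjoint from $H$. Define $r'$ in the same way, starting from $t'$.

Suppose that $r$ has no neighbor in $B$. Let $P$ be a chordless path from $u$
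to $s'$ in $\{u\}\cup A\cup R$. Then $P\sm u$ is anticomplete to $B$. If $t$
has no neighbor in $P$, then $P$, $B$ and a shortest path from $s'$ to $t$
through $C$ form a $u$-hole that meets $C$. So let $p$ be the neighbor of $t$
on $P$ that is closest to $u$. By Claim~1 for the $u$-hole formed by $uPp$,
$t$ and $B$, we have $p=s'$ and $s't\in E(\Gamma)$, a contradiction.

By symmetry, each of $r,r'$ has neighbors in both $A$ and $B$. If $r$ is not
adjacent to $u$, then $A$, $B$ and $\{x\}\cup C\cup(R\sm r)$ give a theta
with ends $u$ and $r$. The same holds for $r'$. So $r$ and $r'$ are the two
neighbors of $u$ in $H'$. Now $A$, $B$ and $H'\sm\{u,r,r'\}$ give a theta
with ends $r$ and $r'$. This proves Claim~2.

\medskip
By Claim~2, $\Gamma$ is connected. Let $s$ have maximum degree in $\Gamma$,
and suppose that $sabt$ is a shortest path of $\Gamma$. For every edge $sa'$
of $\Gamma$, Claim~2 applied to $sa'$ and $bt$ gives $a'b\in E(\Gamma)$. So
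$b$ has larger degree than $s$, a contradiction. Hence $\Gamma$ has radius at
most 2. Finally, follow a path of $C$ from $v$ to its first vertex $c$ with a
neighbor in $S$. By Claim~1 and the connectivity of $\Gamma$, $c$ is complete
to $S$.
\end{proof}

\section{Attachments to holes and pyramids}\label{sec:att}

\begin{lemma}\label{square}
In a tame graph, two nonadjacent claw centers have at most one common
neighbor that is a claw center.
\end{lemma}

\begin{proof}
Otherwise, since there is no diamond, four claw centers form a hole
$H=abcda$. None of them is a hub. Call a connected set $X\subseteq G\sm H$
\emph{wide} if two opposite vertices of $H$ have neighbors in it. Then all
four do: if $a$ and $c$ do and $b$ does not, then $X$ and $\{b\}$ give a hole
through $a$ and $c$, and $d$ is a hub. As there is no diamond, no single
vertex is wide. Let $Z$ be the set of vertices outside $H$ with two neighbors
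in $H$. A minimal wide set is a minimal path from $N(a)$ to $N(c)$, and also
a minimal path from $N(b)$ to $N(d)$. So every wide set contains two vertices
of $Z$.

The claw center $a$ has a neighbor $a'$ outside the lines of $ab$ and $ad$,
and $a'\notin H\cup Z$. Let $A$ be the component of $G\sm(H\cup Z)$ that
contains $a'$. Since $A$ is not wide, $c\notin N(A)$. For $z\in N(A)\cap Z$
the set $A\cup\{z\}$ is not wide, so $z$ is not adjacent to $c$, and hence is
adjacent to $a$. Thus $a\in N(A)\subseteq N[a]$, and $N(A)$ is a star cutset.
\end{proof}

Let $\Pi$ be a long pyramid contained in a diamond-free graph, and let $Q$ be
the line that contains its triangle. A \emph{hat} of $\Pi$ is a path between
two vertices of the triangle that has no edge in $Q$, and whose interior is
disjoint from $\Pi$ and anticomplete to $\Pi\sm Q$. This relaxes the notion
of hat in~\cite{p2}, since the interior may meet $Q$. The next lemma plays
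the role of the lemma on hats in that paper.

\begin{lemma}\label{hat}
In a tame graph, no long pyramid has a hat.
\end{lemma}

\begin{proof}
Choose a long pyramid $\Pi$, with line $Q$, and a hat $M$ so that $|M\cap Q|$
is minimum. Let $v$ be the apex and $q_1q_2q_3$ the triangle, and let $X_i$
be the interior of the path of $\Pi$ from $v$ to $q_i$. Let $M$ go from $q_1$
to $q_2$, with interior $M^*$. Note that $q_1$ and $q_2$ are claw centers.
Let $w$ be the first vertex of $Q$ after $q_1$ on $M$. The interior of
$q_1Mw$ is nonempty and lies in a component $D$ of
$G\sm(Q\cup N[\Pi\sm Q])$. Since $Q$ is not a cutset, there is a vertex
$y\in N(D)\sm Q$. It lies outside $\Pi\cup M$ and has a neighbor in
$\Pi\sm Q$. We define indices $\{i,j,k\}=\{1,2,3\}$, a vertex $a$ and a set
$Y$ as follows.

\step{Case 1:} $y$ is anticomplete to two of $X_1,X_2,X_3$, say $X_i$ and
$X_j$.

Set $a=v$ and $Y=X_k\cup\{y\}\cup D\cup M^*$.

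\step{Case 2:} $y$ has neighbors in two of $X_1,X_2,X_3$, say $X_i$ and
$X_j$.

Then $y$ is a claw center. Suppose that it has a neighbor $z\in Q$, where
$z\ne q_j$ by symmetry. Pick $z'\in\{q_1,w\}\sm\{z\}$. The sets $X_j$ and
$(D\cup\{z'\})\sm\{q_j\}$ give a hole through $y$ and $q_j$, so $z$ is a hub.
But $z$ is adjacent to two nonadjacent claw centers, namely $y$ and a vertex
of $\{q_1,q_2\}\sm\{z\}$. Hence $y$ has no neighbor in $Q$. Set $a=y$ and
$Y=D\cup M^*$.

\medskip
In both cases $a$ has neighbors in $X_i$ and $X_j$, and has none in
$Q\cap(\Pi\cup M)$. Moreover, $Y$ is anticomplete to $X_i\cup X_j$, and
$Y\cap Q=M^*\cap Q$. Let $P$ be a shortest path from $a$ to $\{q_i,q_j\}$
that has its interior in $Y$ and has no edge in $Q$. It exists because
$\{i,j\}$ meets $\{1,2\}$. Say that $P$ ends at $q_i$. Let $z$ be the first
vertex of $P$ in $Q$, and let $X$ be the interior of $aPz$, which is
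nonempty.

Suppose that $z=q_i$. The last vertex of $X$ has only one neighbor in $Q$, so
by the minimality of $P$, $X$ is anticomplete to $q_j$. Then $X$, $X_i$ and
$X_j\cup\{q_j\}$ give a theta with ends $a$ and $q_i$.

So $z\in M^*$, and $X$ is anticomplete to $\{q_i,q_j\}$. The path $aPz$ and
chordless paths from $a$ to $q_i$ and $q_j$ through $X_i$ and $X_j$ form a
long pyramid with triangle $zq_iq_j$. By the minimality of $P$, the path
$zPq_i$ is a hat of it. This hat has at most $|M^*\cap Q|+1<|M\cap Q|$
vertices in $Q$, a contradiction.
\end{proof}

\section{Properties of weak thetas}\label{sec:weak}

In this section $G$ is diamond-free and $T$ is a weak theta with ends $u,v$
and paths $P_1,P_2,P_3$, directed from $u$ to $v$. We write $V(T)$ for the
set of vertices of $G$ in $T$. The \emph{$u$-lines} are the three lines next
to $u$ in $T$. The end $u$ is \emph{clean} if it has exactly three neighbors
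in $V(T)$. We call $T$ \emph{$u$-minimal} if no weak theta $T'$ that has $u$
as an end satisfies $V(T')\subsetneq V(T)$.

A \emph{flaw} of a vertex $w\in V(T)$ is a pair $(w,Q)$ such that the line
$Q$ contains $w$ and another vertex of $T$, and $wQ$ is not an edge of $T$.
If $Q$ is a $u$-line, then $w$ is a \emph{stray at $u$}. All these terms are
used for $v$ as well. The ends of $T$ and the vertices with a flaw are claw
centers. An edge of $G[V(T)]$ is \emph{extra} if its ends are not consecutive
vertices of some $P_i$. Some end of an extra edge has a flaw with the line of
that edge. If there is no extra edge, then $V(T)$ induces a theta.

\begin{lemma}\label{flaws}
Let $T$ be $u$-minimal. Then $u$ and $v$ have no flaw, and the following
hold.
\begin{itemize}
\item[(i)] If $(w,Q)$ is a flaw and $Q$ is in $T$, then no $P_i$ contains
both $w$ and $Q$. Moreover, $w$ is adjacent to $u$ or $Q$ is a $v$-line.
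\item[(ii)] If the line of an edge $wp$ of $G[V(T)]$ is not in $T$, then $w$
or $p$ is adjacent to both $u$ and $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(w,Q)$ be a flaw. If $Q$ is in $T$, let $z=Q$ and let $R$ be the path
$wQ$. Otherwise let $z$ be another vertex of $T$ in $Q$, and let $R=wQz$. If
some $P_i$ contains both $w$ and $z$, then replacing $wP_iz$ by $R$ removes a
vertex from $T$, which is impossible. So $w$ and $z$ are interior nodes of
different paths $P_i$ and $P_j$, and in particular $w\notin\{u,v\}$. Let
$P_k$ be the third path. If $w$ is not adjacent to $u$, then $uP_iw$,
$uP_jzRw$ and $uP_kvP_iw$ form a weak theta. So in this case no vertex of
$P_j$ lies strictly between $z$ and $v$. This proves (i).

In (ii), the line of $wp$ contains neither $u$ nor $v$, so each of $u,v$ is
adjacent to at most one of $w,p$. Say that $w$ is not adjacent to $u$. By the
above with $z=p$, the vertex $p$ is adjacent to $v$, and so $w$ is not. The
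same argument with $w$ and $p$ exchanged shows that $p$ is adjacent to $u$.
\end{proof}

Let $T$ be $u$-minimal, and let $w$ be a stray at $v$, with line $Q$, that is
not adjacent to $u$. By (i), replacing the edge $vQ$ of $T$ by $wQ$ gives a
weak theta with the same nodes and with ends $u$ and $w$. We call this
\emph{switching $v$ to $w$}. It turns $v$ into a stray at $w$, and it
preserves all flaws whose line is not $Q$.

\begin{lemma}\label{clean}
In a tame graph, no weak theta has a clean end.
\end{lemma}

\begin{proof}
Among the weak thetas with a clean end, choose $T$ with $|V(T)|$ minimum, and
let $u$ be a clean end. Then $T$ is $u$-minimal. Let $a_i$ be the neighbor of
$u$ on $P_i$. The vertices $a_1,a_2,a_3$ are pairwise nonadjacent.

\step{Claim.} If $a_i$ has a flaw, then it is adjacent to $v$.

\smallskip\noindent\emph{Proof of the Claim.}
Suppose that $a_1$ has a flaw and is not adjacent to $v$. Let $p\ne u$ be any
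neighbor of $a_1$ in $V(T)$, and let $\ell$ be the line of $a_1p$. Then $p$
is not adjacent to $u$, and $v\notin\ell$. So by Lemma~\ref{flaws}, $\ell$ is
in $T$ and $p\ell$ is an edge of $T$. Furthermore, $\ell$ is on $P_2$ or
$P_3$, unless $p$ is the vertex that follows $a_1$ on $P_1$.

For $j=2,3$, if some line of $P_j$ contains $a_1$, let $P_j'$ go from $a_1$
to the last such line and then along $P_j$ to $v$. This path avoids $a_j$.
Otherwise let $P_j'=a_1P_1uP_jv$. Since $a_1$ has a flaw, the first
alternative occurs at least once. So $a_1P_1v$, $P_2'$ and $P_3'$ form a
smaller weak theta, and its end $a_1$ is clean. This proves the Claim.

\medskip
By Lemma~\ref{flaws}, every extra edge either has as an end some $a_i$ with a
flaw, or lies in a $v$-line that contains a stray at $v$ nonadjacent to $u$.

\step{Case 1:} Every stray at $v$ is adjacent to $u$.

There is an extra edge, since $G$ is theta-free. So we may assume that $a_1$
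has a flaw. By the Claim and Lemma~\ref{square}, $a_2$ and $a_3$ have none.
Hence the vertices of $P_2\cup P_3$ induce a hole. So $a_1$ is a hub adjacent
to $u$ and $v$, a contradiction.

\step{Case 2:} Some stray $w$ at $v$, with line $Q$, is not adjacent to $u$.

Let $T'$ be obtained by switching $v$ to $w$. Lemma~\ref{flaws} and the Claim
apply to $T'$ too. If a $v$-line $Q'\neq Q$ contains a stray at $v$
nonadjacent to $u$, then $w\in Q'$ by Lemma~\ref{flaws}(i) for $T'$. This is
impossible, because $Q$ is the line of $vw$. If some $a_i\notin Q$ has a
flaw, then by the Claim for $T$ and $T'$ it is adjacent to both $v$ and $w$,
which is also impossible. So every extra edge lies in $Q$ or has as an end
some $a_i\in Q$.

Let $q_i$ be the first vertex of $P_i$ in $Q$, and let $L_i$ be the path of
$G$ formed by the vertices of $uP_iq_i$. On the path that contains the node
$Q$, and on the path that contains $w$, we have $q_i\ne v$. So $q_1,q_2,q_3$
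are distinct. If, say, $a_1\in Q$, then $a_2,a_3\notin Q$ and $L_2\cup L_3$
is a hole. As $a_1$ is adjacent to $u$ and $q_2$, it is a hub, and it is
adjacent to $u$ and $v$, a contradiction. So all extra edges lie in $Q$, and
$L_1\cup L_2\cup L_3$ is a long pyramid. If the node $Q$ is on $P_3$, say,
then the vertices of $q_1P_1vP_2q_2$ form a hat of this pyramid, contrary to
Lemma~\ref{hat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tame}]
Let $T$ be a weak theta of a tame graph $G$, with $|V(T)|$ minimum. Then
Lemma~\ref{flaws} applies at both ends of $T$, and at both ends of any weak
theta obtained by switching. By Lemma~\ref{clean}, there is a stray at each
end.

\step{Claim 1.} If a stray $w$ at $u$ is not adjacent to $v$, then all strays
at $u$ lie in the line of $uw$.

\smallskip\noindent\emph{Proof of Claim 1.}
Let $(w',Q')$ be a flaw, where $Q'$ is another $u$-line. It remains a flaw
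when $u$ is switched to $w$. So by Lemma~\ref{flaws}(i), $w'$ is adjacent to
$w$ or $v\in Q'$. The first fails because $w$ and $w'$ are in different lines
through $u$, and the second fails because $u\in Q'$. This proves Claim~1.

\step{Claim 2.} Some stray at $u$ is adjacent to $v$.

\smallskip\noindent\emph{Proof of Claim 2.}
Suppose not. We construct a weak theta with a clean end, contrary to
Lemma~\ref{clean}. By Claim~1 all strays at $u$ lie in one $u$-line $Q$, say
that of $P_3$. For $i=1,2,3$, let $q_i$ be the last vertex of $P_i$ in $Q$,
and let $L_i=q_iP_iv$. The strays are on $P_1\cup P_2$, so $q_1\neq q_2$. Let
$M=q_1P_1uP_2q_2$.

Let $q$ be any vertex of $M$ that belongs to $Q$. It is $u$ or a stray, so it
is not adjacent to $v$. Moreover:
\begin{itemize}
\item[$(*)$] $q$ has no neighbor in $L_i\sm q_i$ if $q\neq q_i$, and has
exactly one if $q=q_i$.
\end{itemize}
Indeed, all extra edges at $q$ lie in $Q$. For $q=u$ this is Claim~1. For
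$q\ne u$ it is Claim~1 after switching $u$ to $q$.

For $i=1,2$, let $\ell_i$ be the first line of $L_i$, and let $Z_i$ consist
of the nodes of $L_i\sm q_i$ and the vertices of $\ell_i\sm\{q_i\}$. Let
$Z_3$ consist of the nodes of $L_3\sm q_3$. The line $\ell_i$ contains only
two vertices of $T$, and $\ell_1\cap\ell_2=\emptyset$ because no vertex
outside $Q$ is adjacent to both $q_1$ and $q_2$. So the sets $Z_i$ are
connected in $I(G)$, are disjoint from $M$, and pairwise meet only in $v$.

Let $J$ be obtained from $I(G)$ by deleting $Z_1\cup Z_2\cup Z_3$, the node
$Q$ and the vertices of $Q$. The vertices of $Q$ divide $M$ into subpaths,
which we call \emph{segments}. The interior of a segment contains a vertex
and lies in a component $B$ of $J$. Since $G\sm Q$ is connected, an edge of
$I(G)$ joins $B$ to some $Z_i$. For each such $B$ choose one such $i$, and
give color $i$ to all segments with interior in $B$. Give colors 1 and 2 to
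$L_1$ and $L_2$. In the sequence formed by $L_1$, the segments and $L_2$, two
consecutive members have different colors $i$ and $j$. Let $q\in Q$ be the
vertex where they meet, and let $k$ be the third color. Note that $q=q_h$
only if $L_h$ is one of these two members.

If the member of color $i$ is $L_i$, let $R_i=L_i$. If it is a segment, with
interior in $B$, let $R_i$ be a shortest path of $I(G)$ from $q$ to $v$ with
interior in $B\cup Z_i$. Define $R_j$ in the same way, and let
$R_k=qQq_kL_kv$. Segments of different colors lie in different components of
$J$, so these three paths form a weak theta with ends $q$ and $v$.

We check that $q$ is clean. If $q\ne q_h$, then no vertex of $Z_h$ is
adjacent to $q$, by $(*)$ and because a vertex outside $Q$ has at most one
neighbor in $Q$. Hence no line of $Z_h$ contains $q$. If $q=q_h$, then the
only line of $Z_h$ that contains $q$ is $\ell_h$, and it has no vertex in
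$J$. So if a vertex $p$ of $B\cup Z_i$ is adjacent to $q$, with $B$ as above,
then both $p$ and the line of $qp$ are in $B$. As $R_i$ is a shortest path,
$q$ has only one neighbor on it. The same holds for $R_j$, and $(*)$ covers
$R_k$ and the cases $R_i=L_i$ and $R_j=L_j$. This proves Claim~2.

\medskip
By symmetry, some stray at $v$ is adjacent to $u$. By Lemma~\ref{square},
only one claw center $x$ is adjacent to both $u$ and $v$, so $x$ is a stray
at both ends. Say that $x$ is on $P_1$. The lines $Q_u$ of $xu$ and $Q_v$ of
$xv$ are nodes of $P_2\cup P_3$, and $Q_u\cap Q_v=\{x\}$.

Consider an extra edge with both ends on $P_2\cup P_3$, and let $\ell$ be its
line. By Lemma~\ref{flaws}(ii) and the uniqueness of $x$, $\ell$ is in $T$.
Some end $p$ of the edge has the flaw $(p,\ell)$. Since $p\ne x$, we may
assume by symmetry that $p$ is not adjacent to $v$. Then $\ell$ is a $u$-line
by Lemma~\ref{flaws}(i), and $\ell=Q_u$ by Claim~1. So all such edges lie in
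$Q_u$ or $Q_v$.

For $j=2,3$, view $P_j$ as a path of $G$, and let $R_j$ be a minimal subpath
from $Q_u$ to $Q_v$. If the node $Q_u$ is on $P_j$, then the first two
vertices of $P_j$ are in $Q_u$, and so $u\notin R_j$. The same holds for $v$.
Hence $R_2$ and $R_3$ are disjoint, and they form a hole in which $x$ has
four neighbors. So $x$ is a hub adjacent to $u$ and $v$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\begin{lemma}\label{join}
Let $G$ be a connected diamond-free graph with no star cutset and no weak
theta. Then $G$ is basic or has a 2-join.
\end{lemma}

\begin{proof}
Let $u,v$ be nonadjacent claw centers. For a node $\alpha$ of $I(G)$, let
$K_\alpha$ be the clique $\alpha$ if $\alpha$ is a line, and $\{\alpha\}$ if
$\alpha$ is a vertex. No single node $\alpha$ separates $u$ from $v$ in
$I(G)$, since $K_\alpha\sm\{u,v\}$ would be a star cutset. By Menger's
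theorem, two nodes $\alpha,\beta$ do. Let $U$ and $W$ be the components of
$I(G)\sm\{\alpha,\beta\}$ that contain $u$ and $v$. Each of $\alpha,\beta$ is
joined in $I(G)$ to both $U$ and $W$.

The set $U$ contains a vertex outside $K_\alpha\cup K_\beta$. Indeed, suppose
that $u\in K_\alpha$. At most one line through $u$ meets $K_\beta\sm\{u\}$,
so some line through $u$ meets $K_\alpha\cup K_\beta$ only in $u$, and its
vertices are in $U$. The same holds for $W$. So $K_\alpha\cup K_\beta$ is a
cutset of $G$, and hence is not a star. It follows that $K_\alpha$ and
$K_\beta$ are disjoint, and that they are anticomplete unless $\alpha$ and
$\beta$ are both lines.

Let $X_1$ be the set of vertices in $U$, and let $X_2=V(G)\sm X_1$. Let
$A_2=K_\alpha\cap X_2$. Let $A_1=K_\alpha\cap X_1$ if $\alpha$ is a line, and
$A_1=N(\alpha)\cap X_1$ otherwise. Define $B_1,B_2$ from $\beta$ in the same
way. The edges between $X_1$ and $X_2$ are as required for a 2-join. Paths of
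$I(G)$ from $\alpha$ to $\beta$ through $U$ and through $W$ show that the
four sets are nonempty, and that $G[X_i]$ has a path from $A_i$ to $B_i$.

We have $A_2\cap B_2=\emptyset$. If $p\in A_1\cap B_1$, then $\alpha$ and
$\beta$ are vertices. In that case $|X_1|\geq 2$, since $u$ has degree at
least 3, and $\{p,\alpha,\beta\}$ is a star cutset. So
$A_1\cap B_1=\emptyset$.

The neighbors of $u$ in $X_2$ form a clique, and so do the neighbors of $v$
in $X_1$. Hence each of $u,v$ has two neighbors on its own side, and
$|X_i|\ge3$. Finally, suppose that $|A_i|=|B_i|=1$ and $G[X_i]$ is a
chordless path. Then $u$ or $v$ is an interior vertex of this path and lies
in $A_i\cup B_i$. So an end of the path has degree 1 in $G$, and its neighbor
forms a star cutset, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G$ has no star cutset. Then $G$ is diamond-free
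(compare~\cite{ACTV}). Indeed, let $\{x,y,a,b\}$ induce a diamond with $a,b$
nonadjacent. A shortest path from $a$ to $b$ in $G\sm(N[x]\sm\{a,b\})$ forms
a hole with $x$, and $y$ is the center of a 3-wheel on this hole.

We may assume that $G$ is not basic. Then $G$ is connected, for otherwise a
leaf of a claw would form a star cutset. If some hub is adjacent to two
nonadjacent claw centers, then Lemma~\ref{two} gives a hub cutset. Otherwise
$G$ is tame, and it has a 2-join by Theorem~\ref{tame} and Lemma~\ref{join}.
\end{proof}

\begin{lemma}\label{example}
Infinitely many (theta, diamond)-free graphs are not basic and have neither a
star cutset nor a 2-join.
\end{lemma}

\begin{proof}
Take a hole $v_1\dots v_kv_1$ with $k\ge5$, and read indices modulo $k$. For
each $i$ add a hole of length 8, with a perfect matching
$e_i^1,e_i^2,e_i^3,e_i^4$ listed in cyclic order. Make $v_i$ complete to
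$e_i^1\cup e_i^3$, and add a vertex $w_i$ complete to $e_i^2\cup e_{i+1}^4$.
The resulting graph $G$ has no diamond and no hole of length 4. Its claw
centers are $v_1,\dots,v_k$, so it is not basic.

Suppose that $G$ contains a theta, with ends $v_i$ and $v_j$. Pick $v_h$ and
$v_{h'}$ in the interiors of the two arcs of the first hole between $v_i$ and
$v_j$. Every path from $v_i$ to $v_j$ meets both $\{v_h,w_h\}$ and
$\{v_h\}\cup e_h^1\cup e_h^3$, or meets both corresponding sets for $h'$. We
may assume that two paths of the theta meet both sets for $h$. Then one of
them contains $v_h$, and the other has a neighbor of $v_h$ in its interior, a
contradiction.

For every vertex $p$, the graph $G\sm N[p]$ is connected and contains a
neighbor of each vertex of $N(p)$. So $G$ has no star cutset.

Suppose that $(X_1,X_2)$ is a 2-join. If $|A_1|,|A_2|\ge2$, then
$A_1\cup A_2$ is a clique, and we let $\alpha$ be its line. Otherwise let
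$\alpha$ be the only vertex of $A_1$ or of $A_2$. Define $\beta$ from
$B_1,B_2$ in the same way. Then $\{\alpha,\beta\}$ separates the nonempty
sets $X_1\sm\{\alpha,\beta\}$ and $X_2\sm\{\alpha,\beta\}$ in $I(G)$. But
$I(G)$ is a subdivision of a simple 3-connected graph, whose nodes are the
$v_i$ and the triangles of $G$. So $X_1$ or $X_2$ lies on a single subdivided
edge. This is impossible, since each subdivided edge, with its ends, contains
at most two vertices of $G$.
\end{proof}

\section{Proof of Theorem~\ref{all}}\label{sec:all}

We use the three-in-a-tree theorem of Chudnovsky and Seymour, who applied it
to detect thetas. Related decompositions of theta-free graphs appear
in~\cite{AACHS}.

\begin{theorem}[\cite{CS}]\label{tree}
Let $F$ be a connected graph, and let $Z\subseteq V(F)$ with $|Z|\ge2$.
Suppose that no induced tree of $F$ contains three vertices of $Z$. Then
there are a graph $H$, a partition of $V(F)$ into possibly empty parts
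$\eta(h)$, $\eta(e)$, $\eta(\Delta)$ indexed by the vertices, edges and
triangles of $H$, and nonempty sets $\eta(e,h)\subseteq\eta(e)$ for the ends
$h$ of each edge $e$, such that:
\begin{itemize}
\item $\eta(e,h)$ is complete to $\eta(f,h)$ for distinct edges $e,f$ at $h$;
\item every other edge of $F$ between two parts joins $\eta(h)$ to some
$\eta(e,h)$, or joins $\eta(\Delta)$ to $\eta(e,h)\cap\eta(e,h')$ for an edge
$e=hh'$ of $\Delta$;
\item the sets $\eta(e,h)$ with $h$ of degree 1 are exactly the sets $\{z\}$
with $z\in Z$.
\end{itemize}
\end{theorem}

The following consequence is a variant of a standard observation (see for
instance~\cite{Maj}).

\begin{lemma}\label{strip}
Let $F$ and $Z$ be as in Theorem~\ref{tree}, and let $v\in V(F)\sm Z$. Then
there are sets $B_1,B_2$ such that every path from $v$ to $Z$ meets
$(B_1\cup B_2)\sm\{v\}$, and each $B_i$ is a single vertex of $Z$ or a union
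of at least three nonempty, pairwise complete sets.
\end{lemma}

\begin{proof}
For an edge $f$ of $H$, let $A_f$ be the union of the parts indexed by $f$,
by its ends and by the triangles that contain it. Every vertex of $N(A_f)$
lies in some $\eta(f',h)$, where $h$ is an end of $f$. Since $F$ is
connected, $v\in A_e$ for some edge $e$, and the component of $H$ that
contains $e$ has a vertex of degree 1. Extend $e$ in both directions through
vertices of degree 2, until vertices $h_1,h_2$ of other degrees are reached
(possibly $h_1=h_2$). Let $A$ be the union of the sets $A_f$ over the edges
$f$ traversed, and let $B_i$ be the union of all sets $\eta(f,h_i)$. Then
$B_1\cup B_2$ contains both $N(A)$ and $A\cap Z$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
If two claw centers are at distance 2, we apply Lemma~\ref{two} to them. So
assume that there is no such pair, and let $u,v$ be nonadjacent claw centers.
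The set $K$ of claw centers in $N[u]$ is a clique, and $v$ is at distance at
least 3 from $K$. Let $D$ be the component of $G\sm N[K]$ that contains $v$,
and let $Y=N(D)\subseteq N(K)$. We may assume that $Y\ne\emptyset$. No vertex
$y\in Y$ is a claw center, so $N(y)\cap D$ is a clique. This clique does not
contain $v$.

Let $Y_0$ be the set of vertices of $Y$ whose only neighbor in $K$ is $u$.
Let $Y_0'$ be a minimal subset of $Y_0$ with the same neighbors in $D$ as
$Y_0$. Let $Y_1$ be the set of vertices of $Y$ with a neighbor in
$D\sm N(Y_0)$, and let $Y'=Y_0'\cup Y_1$. Each $y\in Y_0'$ has a neighbor in
$D$ that is anticomplete to $Y_0'\sm\{y\}$. As $y$ is not a claw center, the
components of $G[Y_0']$ are cliques. Each $y\in Y_1$ has a neighbor in
$K\sm\{u\}$ and one in $D\sm N(Y_0)$, so for the same reason it has none in
$Y_0$. The \emph{groups} are the components of $G[Y_0']$, together with $Y_1$
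if it is nonempty. They are pairwise anticomplete.

We build a connected graph $F$. Start with $D\cup Y'$ and those edges of
$G[D\cup Y']$ that have an end in $D$. For each $y\in Y'$ add a vertex $y^*$
adjacent to $y$. For each group $g$ add a vertex $z_g$, and make
$g^*=\{z_g\}\cup\{y^*:y\in g\}$ a clique. Let $Z$ be the set of all $z_g$.

Suppose that an induced tree of $F$ contains three vertices of $Z$. They are
leaves, so a minimal such tree is a subdivided claw. Its center $w$ is in
$D$, because $F$ has no claw center elsewhere. For $i=1,2,3$, the $i$-th
branch first leaves $D$ at a vertex $y_i$, and then continues to $y_i^*$. The
$y_i^*$ are pairwise nonadjacent, so the $y_i$ are in different groups, and
we may assume that $y_2,y_3\in Y_0$. Take the three paths from $w$ to the
$y_i$, and add $u$. If $y_1$ is not adjacent to $u$, add also a neighbor of
$y_1$ in $K$. The result is a theta of $G$, a contradiction.

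So there are sets $B_1,B_2$ as in Lemma~\ref{strip} (if $|Z|=1$, take
$B_1=B_2=Z$). No edge $yy^*$ is in a triangle, so each $B_i$ lies in some
$g^*$ or in $D\cup Y'$. We choose a vertex $x_i$ of $G\sm\{u,v\}$ as follows.
\begin{itemize}
\item If $B_i\subseteq g^*$, take $x_i\in g$ when $g\ne Y_1$, and
$x_i\in K\sm\{u\}$ when $g=Y_1$.
\item If $B_i\subseteq D$, take any $x_i\in B_i\sm\{v\}$. The set
$B_i\sm\{v\}$ induces a graph of diameter at most 2.
\item If $B_i$ contains some $y\in Y'$, then those of its pairwise complete
sets that avoid $y$ lie in the clique $N(y)\cap D$. Take $x_i$ in one of
them. Then $B_i\subseteq N[x_i]$.
\end{itemize}
We show that the balls of radius 2 of $G\sm\{u,v\}$ with centers $x_1,x_2$
meet every path $P$ of $G$ from $v$ to $u$. Let $y$ be the first vertex of
$P$ outside $D$, and let $d$ be its predecessor, so that $d\ne v$. If $d$ has
a neighbor in $Y_0$, let $t$ be a neighbor of $d$ in $Y_0'$. Otherwise
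$y\in Y_1$, and we let $t=y$. Let $g$ be the group of $t$. The path
$vPd\,t\,t^*z_g$ of $F$ meets some $B_i\sm\{v\}$. If it does so in $D$, we
are done. If it does so in $t$, or in $g^*$ with $g\ne Y_1$, then
$t\in N[x_i]$, and $d$ is in the ball of $x_i$. If it does so in $g^*$ with
$g=Y_1$, then $y$ has a neighbor in the clique $K\sm\{u\}$, and $y$ is in the
ball of $x_i$.
\end{proof}

\section{Recognition algorithm}\label{sec:reco}

We need three known facts.

\begin{lemma}[\cite{p1,p3,p4}]\label{known}
Let $G$ be (theta, wheel)-free.
\begin{itemize}
\item[(a)] If $G$ has no clique cutset, then it is diamond-free and has no
star cutset.
\item[(b)] The neighborhood of some vertex of $G$ is a union of two (possibly
empty) cliques.
\item[(c)] Any two nonadjacent vertices of $G$ lie on a common hole or are
separated by a clique.
\end{itemize}
\end{lemma}

A line is \emph{thin at $x$} if it has the form $\{x,a\}$, where $a$ lies in
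at most two lines.

\begin{theorem}\label{exact}
A graph $G$ with no clique cutset is (theta, wheel)-free if and only if the
following hold:
\begin{itemize}
\item[(i)] $G$ is diamond-free;
\item[(ii)] $G$ has no weak theta;
\item[(iii)] for every vertex $x$ and any two lines $Q,Q'$ through $x$ that
are not thin at $x$, there is a line $K$ disjoint from $N[x]$ such that
$Q\sm\{x\}$ and $Q'\sm\{x\}$ lie in different components of
$G\sm(K\cup\{x\})$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that (i)--(iii) hold. Then $G$ is theta-free. Let $x$ be the center
of a wheel with hole $H$. Two lines $Q,Q'$ through $x$ meet $H$. Neither is
thin at $x$, since every vertex of $H$ lies in the lines of two edges of $H$.
For every line $K$ the set $H\sm K$ is connected, and this contradicts (iii).

Conversely, let $G$ be (theta, wheel)-free. By Lemma~\ref{known}(a), $G$ is
tame. So (i) holds, and (ii) follows from Theorem~\ref{tame}. Let $x,Q,Q'$ be
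as in (iii), and pick $a\in Q\sm\{x\}$ and $b\in Q'\sm\{x\}$. Since $x$ is
not a hub, no hole of $G\sm x$ contains both $a$ and $b$. By
Lemma~\ref{known}(c), a clique $Y$ separates them in $G\sm x$. The cutset
$Y\cup\{x\}$ is not a star, so $Y$ is nonempty and anticomplete to $x$. Let
$K$ be a line that contains $Y$. If $K$ is disjoint from $N[x]$, we are done.
Otherwise let $c\in K\cap N(x)$. The star $Y\cup\{x,c\}$ is not a cutset, so
$G\sm(Y\cup\{x\})$ has exactly two components, one of which is $\{c\}$. Say
that $c=a$. Then $N(a)\subseteq Y\cup\{x\}$, so $Q$ is thin at $x$, a
contradiction.
\end{proof}

\begin{lemma}\label{test}
For a graph with no clique cutset, it can be decided in time $O(nm)$ whether
it is (theta, wheel)-free.
\end{lemma}

\begin{proof}
We test the conditions of Theorem~\ref{exact}. In time $O(nm)$ we check that
the components of every neighborhood are cliques, which is (i), and we build
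$I(G)$. It has $O(m)$ edges. Deleting a vertex that lies in at most two lines
destroys at most two lines. So by Lemma~\ref{known}(b) and induction, we may
reject $G$ if it has more than $2n$ lines.

We may assume that $G$ is not complete. Then $I(G)$ is 2-connected, and we
compute its triconnected components in linear time~\cite{HT}. Their total
size is $O(m)$. Two nodes are joined by three internally disjoint paths if
and only if they lie in a common triconnected component that is not a
cycle~\cite{DT}. So (ii) says that in each such component the vertices of $G$
are pairwise adjacent, and this is checked in time $O(nm)$.

For (iii) we keep, for each vertex $x$, a partition of the lines through $x$,
initially with one class. For each line $K$ we compute the blocks of
$G\sm K$. If $N[x]\cap K=\emptyset$, then two lines through $x$ are separated
by $K\cup\{x\}$ exactly when they lie in different blocks, and we refine the
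partition at $x$ accordingly. This takes time $O(m)$ for each of the at most
$2n$ lines $K$. Condition (iii) holds if and only if, at the end, every class
at every vertex $x$ has at most one line that is not thin at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reco}]
Tarjan's algorithm~\cite{Tar} decomposes $G$ along clique cutsets in time
$O(nm)$. It returns at most $n$ graphs $G_i=G[B_i\cup K_i]$ with no clique
cutset, where the $B_i$ are nonempty and pairwise disjoint, and the $K_i$ are
cliques. Thetas and wheels have no clique cutset, so it suffices to test
every $G_i$. We recognize and discard the complete ones in time $O(m)$ each.
We apply Lemma~\ref{test} to the others, and stop at the first rejection,
which costs $O(nm)$.

Let $G_i$ be accepted and not complete. We claim that $|K_i|\le|B_i|$. We may
assume that $|K_i|\ge2$, so $K_i$ lies in a line $Q$ of $G_i$. Since $G_i$
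has no clique cutset, every vertex of $Q$ has a neighbor in
$G_i\sm Q\subseteq B_i$. These neighbors are distinct because $G_i$ is
diamond-free, and the claim follows. So these graphs $G_i$ have at most $2n$
vertices in total, and testing them takes time $O(nm)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ACTV} P.~Aboulker, P.~Charbit, N.~Trotignon and K.~Vu\v skovi\'c.
Vertex elimination orderings for hereditary graph classes.
\emph{Discrete Math.} 338 (2015). arXiv:1205.2535.

\bibitem{AACHS} T.~Abrishami, B.~Alecu, M.~Chudnovsky, S.~Hajebi and
S.~Spirkl. Induced subgraphs and tree decompositions VIII: Excluding a forest
in (theta, prism)-free graphs. \emph{Combinatorica} 44 (2024), 921--948.

\bibitem{BPV} V.~Boncompagni, I.~Penev and K.~Vu\v skovi\'c. Clique-cutsets
beyond chordal graphs. \emph{J. Graph Theory} 91 (2019). arXiv:1707.03252.

\bibitem{BRV} V.~Boncompagni, M.~Radovanovi\'c and K.~Vu\v skovi\'c. The
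structure of (theta, pyramid, 1-wheel, 3-wheel)-free graphs.
\emph{J. Graph Theory} 90 (2019).

\bibitem{BS} H.~Bruhn and A.~Saito. Clique or hole in claw-free graphs.
\emph{J. Combin. Theory Ser. B} 102 (2012), 1--13.

\bibitem{CS} M.~Chudnovsky and P.~Seymour. The three-in-a-tree problem.
\emph{Combinatorica} 30 (2010), 387--417.

\bibitem{DT} G.~Di Battista and R.~Tamassia. On-line maintenance of
triconnected components with SPQR-trees. \emph{Algorithmica} 15 (1996),
302--318.

\bibitem{p1} E.~Diot, M.~Radovanovi\'c, N.~Trotignon and K.~Vu\v skovi\'c.
The (theta, wheel)-free graphs Part I: Only-prism and only-pyramid graphs.
\emph{J. Combin. Theory Ser. B} 143 (2020), 123--147.

\bibitem{HH} F.~Harary and C.~Holzmann. Line graphs of bipartite graphs.
\emph{Rev. Soc. Mat. Chile} 1 (1974), 19--22.

\bibitem{HT} J.~E. Hopcroft and R.~E. Tarjan. Dividing a graph into
triconnected components. \emph{SIAM J. Comput.} 2 (1973), 135--158.

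\bibitem{KMV} T.~Kloks, H.~M\"uller and K.~Vu\v skovi\'c. Even-hole-free
graphs that do not contain diamonds: a structure theorem and its
consequences. \emph{J. Combin. Theory Ser. B} 99 (2009), 733--800.

\bibitem{Maj} K.~Majewski, T.~Masa\v r\'ik, J.~Novotn\'a, K.~Okrasa,
M.~Pilipczuk, P.~Rz\c a\.zewski and M.~Soko{\l}owski. Max weight independent
set in graphs with no long claws: an analog of the Gy\'arf\'as' path
argument. In \emph{Proc. ICALP 2022}.

\bibitem{MT} B.~Martins and N.~Trotignon. (Even hole, triangle)-free graphs
revisited. arXiv:2604.01816, 2026.

\bibitem{p2} M.~Radovanovi\'c, N.~Trotignon and K.~Vu\v skovi\'c. The (theta,
wheel)-free graphs Part II: Structure theorem.
\emph{J. Combin. Theory Ser. B} 143 (2020), 148--184.

\bibitem{p3} M.~Radovanovi\'c, N.~Trotignon and K.~Vu\v skovi\'c. The (theta,
wheel)-free graphs Part III: Cliques, stable sets and coloring.
\emph{J. Combin. Theory Ser. B} 143 (2020), 185--218.

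\bibitem{p4} M.~Radovanovi\'c, N.~Trotignon and K.~Vu\v skovi\'c. The (theta,
wheel)-free graphs Part IV: Induced paths and cycles.
\emph{J. Combin. Theory Ser. B} 146 (2021), 495--531.

\bibitem{RV} M.~Radovanovi\'c and K.~Vu\v skovi\'c. A class of
three-colorable triangle-free graphs. \emph{J. Graph Theory} 72 (2013).

\bibitem{Tar} R.~E. Tarjan. Decomposition by clique separators.
\emph{Discrete Math.} 55 (1985), 221--232.

\end{thebibliography}

\end{document}
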